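\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sm}{\smallsetminus}

\title{Coverings with many branch sets and three-dimensional ANRs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we apply covering space methods to Borsuk's product problem for absolute neighborhood retracts in dimension three, the one dimension not decided by the work of Kodama and Dranishnikov. Given a mod $p$ cycle, we combine many cyclic coverings, branched over possibly wild compact sets, into a single covering and ask over which quotients of its monodromy ring the cycle lifts. Krull's height theorem then bounds the number of branch sets by twice the second mod $p$ Betti number.

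We apply this bound to two classes of spaces. A three-dimensional compact ANR $X$ is dimensionally full-valued if (1) $X$ has a basis of simply connected open sets, or (2) the torsion in the groups $H^3_c(U)$ has bounded exponent. Both statements fail in dimension four, so the problem is settled for each class. It remains open for general three-dimensional ANRs.
\end{abstract}
\maketitle

\section{Introduction}

For compact polyhedra, dimension obeys the logarithmic law
\[\dim (X\times Y)=\dim X+\dim Y.\]
Pontryagin \cite{Pon} showed that the law fails for compacta because cohomological dimension may depend on the coefficients. A compactum whose cohomological dimensions all agree is called \textit{dimensionally full-valued}, and such a space satisfies the law against every finite-dimensional compactum.

Borsuk asked whether the law holds for absolute neighborhood retracts (ANRs) and proved it under an additional condition on the dimension of contractions \cite{Bor}. Kodama \cite{Kod} showed that every two-dimensional ANR is full-valued. Dranishnikov \cite{Dr88} then constructed four-dimensional absolute retracts whose product has dimension seven. This leaves one dimension.
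\begin{enumerate}
\item[] \textbf{Product Question:} Is every three-dimensional compact ANR dimensionally full-valued?
\end{enumerate}
Valov \cite{Val} gave a positive answer for homogeneous ANRs. To our knowledge, the question is open in general and has not been answered even for spaces with a basis of contractible open sets.

Call a space \textit{locally simply connected} if it has a basis of simply connected open sets. This is more than the definition of an ANR provides, namely that small loops contract in somewhat larger sets. We prove the following.

\begin{theorem}\label{main}
Let $X$ be a compact ANR of dimension $3$. Suppose every point outside some subset of dimension at most $2$ has a basis $\mathcal{B}$ of open neighborhoods satisfying one of the following conditions.
\begin{enumerate}
\item $H_1(V)=0$ for all $V\in\mathcal{B}$.
\item There is an integer $q\geq 1$ which annihilates the torsion subgroup of $H^3_c(V)$ for all $V\in\mathcal{B}$.
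\end{enumerate}
Then $X$ is dimensionally full-valued. In particular, every locally simply connected three-dimensional compact ANR is dimensionally full-valued.
\end{theorem}

\begin{theorem}\label{sharp}
For each prime $p$, there is a locally simply connected compact ANR $X_p$ of dimension $4$ such that $pH^4_c(U)=0$ for every open set $U\subseteq X_p$. This space is not dimensionally full-valued.
\end{theorem}

Thus four is exactly the least dimension in which a locally simply connected ANR can violate the logarithmic law. The same is true for ANRs whose top cohomology has torsion of bounded exponent. We do not answer the Product Question for all ANRs. Corollary \ref{counter} and Remark \ref{gap} describe the case that remains.

Our strategy has a parallel in Brazas' treatment of generalized coverings \cite{Bra}. There, a covering is identified with its monodromy, it is studied through the test objects that lift to it, and families of coverings are merged by taking products and pullbacks. We use a mod $p$ cycle of dimension three as the test object, merge many cyclic coverings, and consider the following.
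\begin{enumerate}
\item[] \textbf{Lifting Question:} How many relations must be imposed on the monodromy ring before the cycle lifts?
\end{enumerate}
The coverings themselves are classical ones defined off a compact set, in the spirit of Fox \cite{Fox}, so our proofs do not depend on the theorems of \cite{Bra}. Lifting one power of the augmentation ideal at a time is a standard device, related to Stallings' work on central series \cite{Sta}. The new point is that the Lifting Question has two incompatible answers. Globally, a fixed number of relations suffices. Locally, each branch set demands an independent relation.

In Section 2, we produce the cycle to be lifted. In Section 3, we answer the Lifting Question and bound the number of branch sets. Theorems \ref{main} and \ref{sharp} are proved in Sections 4 and 5.

\section{Top cohomology of ANRs}

\subsection{Notational conventions}

All ANRs are compact and metrizable. Homology and cohomology are singular and have integer coefficients unless others are shown. For an open subset $U$ of an ANR $X$, we have
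\[H^n_c(U)=\varinjlim_{S}H^n(X,X\sm S)\cong\check{H}^n(X,X\sm U),\]
where $S$ ranges over the compact subsets of $U$. For an abelian group $G\neq0$, the cohomological dimension $\dim_GX$ is the largest $n$ such that $H^n_c(U;G)\neq 0$ for some open $U$. The space $X$ is \textit{dimensionally full-valued} if $\dim_GX=\dim_{\bbz}X$ for all $G\neq0$.

We use the following standard facts about finite-dimensional compacta.
\begin{enumerate}
\item[(D1)] $\dim_{\bbz}X=\dim X$ \cite[Theorem 1.4]{Dr01}.
\item[(D2)] If $X$ is full-valued, then $\dim(X\times Y)=\dim X+\dim Y$ for every finite-dimensional compactum $Y$ \cite[Corollary 3.7]{Dr01}.
\item[(D3)] If $\dim X=n$, then $H^n_c(U;G)\cong H^n_c(U)\otimes G$, and $H^n_c(U\cup V)$ is generated by the images of $H^n_c(U)$ and $H^n_c(V)$.
\end{enumerate}
Since $H^{n+1}_c$ vanishes on all open sets, (D3) follows from the universal coefficient and Mayer--Vietoris sequences.

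\subsection{The cycle to be lifted}

The first lemma is well known. We include the short proof.

\begin{lemma}\label{dichotomy}
Let $X$ be an ANR of finite dimension $n$.
\begin{enumerate}
\item There are an open set $U$ and a prime $p$ such that $H^n_c(U)\otimes\fp\neq0$.
\item If $X$ is not full-valued, then $H^n_c(U)$ is a torsion group for every open $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $U'$ and $U$ are open and $\overline{U'}\subseteq U$. The identity of $X$ is homotopic, by an arbitrarily small homotopy, to a map factoring through a finite complex. Hence the inclusion $(X,X\sm U)\to(X,X\sm U')$ factors up to homotopy through a finite polyhedral pair. It follows that $H^n_c(U')\to H^n_c(U)$ has finitely generated image. Every element of $H^n_c(U)$ lies in such an image.

By (D1), some $H^n_c(U)$ is non-zero. Then some $H^n_c(U')$ maps onto a non-zero finitely generated group, which proves (1). If some $H^n_c(U)$ has an element of infinite order, then some $H^n_c(U')$ maps onto $\bbz$. By (D3), we get $H^n_c(U';G)\neq0$ for all $G\neq0$, so $X$ is full-valued.
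\end{proof}

If $V$ is open in an ANR $Y$ and $z\in H_3(Y;\fp)$, we write $\langle e,z\rangle\in\fp$ for the value on $z$ of the image of $e\in H^3_c(V)$ in $H^3(Y)$. We use the same notation for relative classes.

\begin{lemma}\label{cycle}
Let $X$ be an ANR of dimension $3$. There are a prime $p$, an ANR $Y\supseteq X$, a class $z\in H_3(Y;\fp)$, a set $O\subseteq X$ which is open in $Y$, and a closed subset $\Sigma$ of $O$ with the following properties.
\begin{enumerate}
\item $\dim\Sigma=3$.
\item If $V\subseteq O$ is open and meets $\Sigma$, then $\langle e,z\rangle\neq0$ for some $e\in H^3_c(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $U$ and $p$ as in Lemma \ref{dichotomy}. Choose a compact set $S\subseteq U$ and a class $e_0\in H^3(X,X\sm S)$ whose image in $H^3_c(U;\fp)$ is non-zero. Let $K\subseteq U$ be a compact neighborhood of $S$ and let $O$ be its interior in $X$.

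The image of $e_0$ in $H^3(X,X\sm K;\fp)$ is non-zero. So it takes a non-zero value on some mod $p$ singular chain $c$ with $\partial c$ in $X\sm K$. There are a finite complex $B$, a map $g:B\to X\sm K$, and a mod $p$ cycle $b$ in $B$ with $g_{\#}(b)=\partial c$. Attach the cone on $B$ to $X$ along $g$. The resulting space $Y$ is an ANR in which $O$ is open. The chain $c$ and the cone on $b$ form a cycle, whose class $z$ satisfies $\langle e_0,z\rangle\neq0$.

Let $O'$ be the union of the open sets $V\subseteq O$ such that $\langle -,z\rangle$ vanishes on $H^3_c(V)$, and let $\Sigma=O\sm O'$. Then (2) holds. By (D3), the homomorphism $\langle-,z\rangle$ vanishes on $H^3_c(O')$. It does not vanish on $H^3_c(O)$, so the exact sequence
\[H^3_c(O')\to H^3_c(O)\to\check{H}^3_c(\Sigma)\]
shows that $\check{H}^3_c(\Sigma)\neq0$. Thus $\dim\Sigma=3$.
\end{proof}

\section{Coverings with many branch sets}

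Throughout this section, $Y$ is an ANR of any dimension, $z\in H_3(Y;\fp)$, and
\[s=\dim_{\fp}H_2(Y;\fp).\]
We fix a power $N\geq p$ of $p$ and write $\beta$ for the Bockstein homomorphism of $0\to\bbz\to\bbz\to\bbz/N\to0$.

\subsection{Branch sets}

\begin{definition}
A compact set $S\subseteq Y$ is a \textit{branch set of exponent $N$} for $z$ if there is a class $e\in H^3(Y,Y\sm S)$ such that $Ne=0$ and $\langle e,z\rangle\neq0$. An open set $V$ has \textit{depth $d$} over $S$ if there are open sets
\[S\subseteq V^0\subseteq V^1\subseteq\cdots\subseteq V^d=V\]
such that each inclusion $V^i\to V^{i+1}$ induces the zero map on $H_1$.
\end{definition}

If $H_1(V)=0$, then $V$ has every depth over each of its compact subsets.

\begin{example}\label{conepoint}
Let $Y$ be a closed three-dimensional pseudomanifold with mod $2$ fundamental class $z$, and let $v$ be a vertex whose link is $\bbr P^2$. Then $H^3(Y,Y\sm\{v\})\cong\bbz/2$ and the generator is non-zero on $z$. So $\{v\}$ is a branch set of exponent $2$. The orientation covering of the punctured star is branched at $v$, which explains the terminology.
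\end{example}

We will show that there cannot be many deep branch sets. Put
\[m=s+1,\qquad k=m+s,\qquad D=m(N-1).\]
For the next three lemmas, suppose that $V_1,\dots,V_k$ are pairwise disjoint open sets and that $V_l$ has depth $D+1$ over a branch set $S_l$ of exponent $N$. Let $e_l$ and $V_l^i$ be as in the definition, and write
\[S=\bigcup_l S_l,\qquad V^i=\bigcup_lV^i_l,\qquad Y^{\circ}=Y\sm S,\qquad W_l=V^D_l\sm S_l,\qquad W=\bigcup_l W_l.\]
Then $Y=Y^{\circ}\cup V^D$ and $Y^{\circ}\cap V^D=W$. We denote the Mayer--Vietoris boundary of $z$ by
\[(z_1,\dots,z_k)\in H_2(W;\fp)=\bigoplus_lH_2(W_l;\fp).\]

\subsection{Merging cyclic coverings}

Let $A=(\bbz/N)^m$, written multiplicatively with standard generators $r_1,\dots,r_m$.

\begin{lemma}\label{covering}
After renumbering the branch sets, there is a principal $A$-covering of $Y^{\circ}$ with the following property. For each $l\leq m$, its restriction to $W_l$ is induced, through the inclusion $\langle r_l\rangle\to A$, from a cyclic covering whose class $\tau_l\in H^1(W_l;\bbz/N)$ satisfies $\langle\beta\tau_l,z_l\rangle\neq0$.
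\end{lemma}
\begin{proof}
Since $Ne_l=0$, there is a class $w_l\in H^2(Y,Y\sm S_l;\bbz/N)$ with $\beta w_l=e_l$. By excision,
\[H^2(Y,Y^{\circ};\bbz/N)=\bigoplus_lH^2(Y,Y\sm S_l;\bbz/N).\]
The integral homology of $Y$ is finitely generated. By the universal coefficient theorem, $H^2(Y;\bbz/N)$ is a finite abelian $p$-group of rank $s$. So the subgroup generated by the images of $w_1,\dots,w_k$ is generated by $s$ of them. We renumber so that these are $w_{m+1},\dots,w_k$.

For each $i\leq m$, there are now integers $a_{ij}$ such that $w_i-\sum_{j>m}a_{ij}w_j$ maps to zero in $H^2(Y;\bbz/N)$. Hence there is a class $t_i\in H^1(Y^{\circ};\bbz/N)$ with
\[\delta t_i=w_i-\sum_{j>m}a_{ij}w_j .\]
Our covering is the fiber product of the cyclic coverings classified by $t_1,\dots,t_m$.

Fix $l\leq m$. If $i\neq l$, the component of $\delta t_i$ at $S_l$ is zero. So the restriction of $t_i$ to $V_l^{D+1}\sm S_l$ extends over $V^{D+1}_l$. Since $H_1(V^D_l)\to H_1(V_l^{D+1})$ is zero, $t_i$ vanishes on $W_l$. Thus, over $W_l$, the covering is induced from the one classified by $\tau_l=t_l|_{W_l}$.

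Finally, $\delta\tau_l=w_l$ in $H^2(V_l^D,W_l;\bbz/N)$. Up to sign, $z_l$ is the boundary of the image of $z$ in $H_3(V^D_l,W_l;\fp)$. Therefore
\[\langle\beta\tau_l,z_l\rangle=\pm\langle\beta w_l,z\rangle=\pm\langle e_l,z\rangle\neq0.\qedhere\]
\end{proof}

The \textit{monodromy ring} of this covering is $R=\fp[A]$. Setting $x_l=r_l-1$, we have
\[R=\fp[[x_1,\dots,x_m]]/(x_1^N,\dots,x_m^N).\]
This is a local ring whose maximal ideal $\mm$ satisfies $\mm^{D+1}=0$. Each quotient $R/I$ defines a local coefficient system on $Y^{\circ}$.

\begin{definition}
For an ideal $I\subseteq\mm$, we say $z$ \textit{lifts modulo} $I$ if $(z_1,\dots,z_k)$ lies in the image of the reduction map $H_2(W;R/I)\to H_2(W;\fp)$.
\end{definition}

\subsection{The Lifting Question}

We first show that $s$ relations are enough.

\begin{lemma}\label{global}
There is an ideal $I\subseteq\mm$, generated by $s$ elements, such that $z$ lifts modulo $I$.
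\end{lemma}
\begin{proof}
Let $C^i$ be the singular chain complex of the pair $(Y^{\circ},V^i\sm S)$ with local coefficients in $R$. It consists of free $R$-modules, and there are natural maps $C^i\to C^{i+1}$, which we omit from the notation. By excision, the homology of $\overline{C}{}^i=C^i/\mm C^i$ is $H_*(Y,V^i;\fp)$.

Choose chains $y_1,\dots,y_s\in C^0_2$ whose reductions are cycles representing the images of a basis of $H_2(Y;\fp)$. In particular, $\partial y_j\in\mm C^0$. The map $H_1(V^i;\fp)\to H_1(V^{i+1};\fp)$ is zero. So the exact sequences of the pairs $(Y,V^i)$ and $(Y,V^{i+1})$ give the following.
\begin{enumerate}
\item[($\ast$)] Every $2$-cycle of $\overline{C}{}^i$ is homologous in $\overline{C}{}^{i+1}$ to a linear combination of the reductions of $y_1,\dots,y_s$.
\end{enumerate}

We claim that for $0\leq i\leq D$, there are a chain $c\in C^i_3$ whose reduction is a cycle representing the image of $z$, and elements $\mu_1,\dots,\mu_s\in\mm$, such that
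\begin{equation}\label{approx}
\partial c-\sum_j\mu_jy_j\in(\mm^{i+1}+\mm I)\,C^i,\qquad\text{where }I=(\mu_1,\dots,\mu_s).
\end{equation}
For $i=0$, take any $c$ with the required reduction and let all $\mu_j=0$.

Suppose \eqref{approx} holds for some $i<D$, and denote its left side by $\epsilon$. Put
\[J=\mm^{i+1}+\mm I,\qquad J'=\mm^{i+2}+\mm I.\]
Since $\partial\epsilon=-\sum_j\mu_j\,\partial y_j\in\mm I\,C^i$, the chain $\epsilon$ defines a cycle of
\[JC^i/J'C^i\cong(J/J')\otimes_{\fp}\overline{C}{}^i .\]
Choose elements $q_a\in\mm^{i+1}$ representing a basis of $J/J'$. Then $\epsilon\equiv\sum_aq_a\epsilon_a$ modulo $J'C^i$, where the reduction of each $\epsilon_a$ is a cycle. By ($\ast$), there are $b_a\in C^{i+1}_3$ and $\lambda_{aj}\in\fp$ such that
\[\epsilon_a\equiv\partial b_a+\sum_j\lambda_{aj}y_j\pmod{\mm C^{i+1}}.\]
Set $c'=c-\sum_aq_ab_a$ and $\mu'_j=\mu_j+\sum_a\lambda_{aj}q_a$. Then $c'$ has the same reduction as $c$, and
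\[\partial c'-\sum_j\mu_j'y_j\in J'C^{i+1}.\]
Since $\mu_j'\equiv\mu_j$ modulo $\mm^{i+1}$, we have $J'=\mm^{i+2}+\mm\,(\mu_1',\dots,\mu_s')$. This completes the induction.

For $i=D$, we have $\mm^{D+1}=0$, so \eqref{approx} gives $\partial c\in IC^D$. Thus $c$ defines a class in $H_3(Y^{\circ},W;R/I)$ that reduces to the image of $z$. Its boundary in $H_2(W;R/I)$ reduces to $\pm(z_1,\dots,z_k)$.
\end{proof}

On the other hand, each of the first $m$ branch sets forces a relation of its own.

\begin{lemma}\label{local}
If $z$ lifts modulo an ideal $I\subseteq\mm$, then $x_l^{N-1}\in I$ for every $l\leq m$.
\end{lemma}
\begin{proof}
By Lemma \ref{covering}, the local system $R/I$ on $W_l$ is pulled back along the classifying map $W_l\to B(\bbz/N)$ of $\tau_l$. Here the generator of $\bbz/N$ acts on $R/I$ as multiplication by $r_l$. Since $\langle\beta\tau_l,z_l\rangle\neq0$, the image of $z_l$ in the group homology $H_2(\bbz/N;\fp)\cong\fp$ is non-zero. As $z_l$ comes from $H_2(W_l;R/I)$, naturality shows that
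\[H_2(\bbz/N;R/I)\to H_2(\bbz/N;\fp)\]
is non-zero.

Let $\nu=1+r_l+\cdots+r_l^{N-1}$. The periodic resolution of a cyclic group identifies the left side with $\ker(\nu)/x_l(R/I)$, and the map with reduction modulo $\mm$. So $\nu$ annihilates an element of $R/I$ outside the maximal ideal. Such an element is a unit, and therefore $\nu\in I$. In characteristic $p$, we have $\nu=(r_l-1)^{N-1}$.
\end{proof}

Comparing Lemmas \ref{global} and \ref{local} gives the bound we need.

\begin{theorem}\label{count}
Let $Y$ be an ANR, $z\in H_3(Y;\fp)$, and $s=\dim_{\fp}H_2(Y;\fp)$. Any family of pairwise disjoint open sets, each having depth $(s+1)(N-1)+1$ over a branch set of exponent $N$ for $z$, has at most $2s$ members.
\end{theorem}
\begin{proof}
Suppose there are $k=2s+1$ such sets. Let $I$ be the ideal given by Lemma \ref{global}. Lift its generators to elements $\mu_1,\dots,\mu_s$ of the maximal ideal $\mathfrak{n}$ of $\Lambda=\fp[[x_1,\dots,x_m]]$. Put
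\[\widetilde{I}=(\mu_1,\dots,\mu_s),\qquad Q=(x_1^{N-1},\dots,x_m^{N-1}).\]
Lemma \ref{local} says that
\[Q\subseteq\widetilde{I}+(x_1^N,\dots,x_m^N)\subseteq\widetilde{I}+\mathfrak{n}Q.\]
By Nakayama's lemma, $Q\subseteq\widetilde{I}$. Hence $\mathfrak{n}$ is a minimal prime over $\widetilde{I}$.

By Krull's height theorem \cite[Theorem 13.5]{Mat}, a prime that is minimal over an ideal with $s$ generators has height at most $s$. But $\mathfrak{n}$ has height $m=s+1$, which is a contradiction.
\end{proof}

\begin{example}
The bound in Theorem \ref{count} is attained. The suspension of $\bbr P^2$ has $s=1$ and two cone points as in Example \ref{conepoint}. The quotient of the three-torus by $x\mapsto-x$ has $s=4$ and eight such points. For pseudomanifolds with isolated singularities, the bound also follows from Poincar\'e duality. No duality is available in the setting of Theorem \ref{count}.
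\end{example}

\section{The product problem in dimension three}

We now apply Theorem \ref{count} to the cycle from Section 2. We say a point is of \textit{type} (1) or \textit{type} (2) if it has a neighborhood basis satisfying the corresponding condition of Theorem \ref{main}.

\begin{lemma}\label{finite}
Let $X$ be a three-dimensional ANR which is not full-valued, and let $\Sigma$ be as in Lemma \ref{cycle}. Then $\Sigma$ contains only finitely many points of type \textup{(1)} or \textup{(2)}.
\end{lemma}
\begin{proof}
Let $p$, $Y$, $z$, and $O$ be as in Lemma \ref{cycle}, and put $s=\dim_{\fp}H_2(Y;\fp)$. Suppose $V\subseteq O$ is open and meets $\Sigma$. Then there is a class $e\in H^3_c(V)$ with $\langle e,z\rangle\neq0$, and it is torsion by Lemma \ref{dichotomy}. After multiplying by an integer prime to $p$, we may assume its order is a power of $p$.

If $Ne=0$, then $e$ is represented by a class in $H^3(Y,Y\sm S)$ annihilated by $N$, for a sufficiently large compact set $S\subseteq V$. Thus $V$ contains a branch set of exponent $N$.

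Suppose $\Sigma$ contains $2s+1$ points of type (1). Choose pairwise disjoint open neighborhoods $V_l\subseteq O$ of these points with $H_1(V_l)=0$. For a large enough power $N$ of $p$, each $V_l$ contains a branch set of exponent $N$. Each $V_l$ has every depth over its branch set, contrary to Theorem \ref{count}.

Suppose $\Sigma$ contains $2s+1$ points of type (2), and let $q$ be a common multiple of their exponents. Let $N\geq p$ be a power of $p$ divisible by the $p$-part of $q$, and put $d=(s+1)(N-1)+1$. Choose pairwise disjoint open neighborhoods $V_l^d\subseteq O$ of the points. Since $X$ is locally contractible, we may choose smaller neighborhoods
\[V_l^{d-1}\supseteq\cdots\supseteq V^0_l,\]
each contractible in the preceding one, with $V_l^0$ taken from the basis in (2). Then $V^0_l$ contains a branch set of exponent $N$ over which $V^d_l$ has depth $d$. This again contradicts Theorem \ref{count}.
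\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $X$ is not full-valued. By Lemma \ref{finite}, the set $\Sigma$ lies in the union of a finite set and a set of dimension at most $2$. Adding a point does not raise the dimension of a non-empty separable metric space \cite[Chapter III]{HW}. So $\dim\Sigma\leq2$, which contradicts Lemma \ref{cycle}.
\end{proof}

Together with Kodama's theorem and (D2), this yields the logarithmic law.

\begin{corollary}
If $X$ is a locally simply connected ANR with $\dim X\leq3$, then $\dim(X\times Y)=\dim X+\dim Y$ for every finite-dimensional compactum $Y$.
\end{corollary}

\begin{example}
Let $X$ be a three-dimensional compact metric space in which any two points are joined by a unique geodesic. By compactness, geodesics vary continuously with their endpoints, so open balls are contractible. Hence $X$ is a locally simply connected ANR and is full-valued. No curvature bound or extendability of geodesics is required.
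\end{example}

Lemma \ref{finite} also restricts any negative answer to the Product Question.

\begin{corollary}\label{counter}
If a three-dimensional ANR $X$ is not full-valued, then it contains a three-dimensional compactum at each point of which both of the following hold.
\begin{enumerate}
\item Every sufficiently small open neighborhood $V$ has $H_1(V)\neq0$.
\item For every $q\geq1$, every sufficiently small open neighborhood $V$ has $qH^3_c(V)\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Remove the finitely many points of type (1) or (2) from $\Sigma$. What remains is $\sigma$-compact and three-dimensional. By the countable sum theorem, it contains a three-dimensional compactum.
\end{proof}

\begin{remark}\label{gap}
In an arbitrary ANR, we can obtain any prescribed depth by shrinking the innermost neighborhood $V^0_l$. However, the depth required in Theorem \ref{count} grows with $N$, and $N$ may grow as $V_l^0$ shrinks. Each condition in Theorem \ref{main} removes one of these two dependencies. We do not know whether an ANR with the behavior described in Corollary \ref{counter} exists.
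\end{remark}

\section{Failure in dimension four}

The existence of four-dimensional ANRs that are not full-valued is due to Dranishnikov \cite{Dr88}. We give a direct construction in order to verify the additional properties stated in Theorem \ref{sharp}.

\subsection{Finger maps}

Let $\bbz/p$ act on the unit ball $B\subset\bbc\times\bbr^2$ by rotation of the first factor. Let $M$ be the polyhedron obtained from $B$ by collapsing each orbit in $\partial B$ to a point. Then $M\simeq S^3\cup_pe^4$, so $H^4(M)\cong\bbz/p$.

We write $E\subset M$ for the interior of $B$, and $\Gamma\subset M$ for the circle of fixed points in $\partial B$. The link of a point of $\Gamma$ is a Moore space $S^2\cup_pe^3$. So each point of $\Gamma$ has arbitrarily small open cone neighborhoods $C$ with $H^4_c(C)\cong\bbz/p$.

Consider the half-ball
\[P=\{(x,h)\in\bbr^3\times[0,\infty)\mid |x|^2+h^2\leq4\}.\]
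The quarter-disk with coordinates $(|x|,h)$ has an isotopy which fixes the circular arc and slides the rest of the boundary around the corner, carrying $(t,0)$ to $(0,0)$ and $(0,0)$ to $(0,t)$ at time $t$. Rotating it gives a homotopy of $O(3)$-equivariant maps $F_t:P\to P$ with $F_0=id$.

The map $F_1$ sends the flat ball $\{|x|\leq1,\,h=0\}$ onto the segment $\{0\}\times[0,1]$. It collapses each concentric sphere to a point and sends the center to the tip $(0,1)$. It maps the complement of this ball homeomorphically onto the complement of the segment.

Now let $\alpha$ be a smooth arc in $B$ which starts on $\Gamma$, orthogonally to $\partial B$, and otherwise lies in $E$. Identify a thin neighborhood $T$ of $\alpha$ with $P$, so that $\alpha$ corresponds to the segment and $T\cap\partial B$ corresponds equivariantly to the flat face. The maps $F_t$ respect the identifications on $\partial B$. Extending by the identity, we obtain a surjection $f:M\to M$, which we call the \textit{finger map} along $\alpha$. It has the following properties.
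\begin{enumerate}
\item[(F1)] There is a homotopy from the identity to $f$ which is stationary outside $T$ and maps $T$ into itself.
\item[(F2)] Each fiber of $f$ is a point or a sphere $S^2/(\bbz/p)\cong S^2$.
\item[(F3)] The map $f$ sends $E$ homeomorphically onto $E\sm\alpha$, and the fiber over the tip of $\alpha$ is a single point of $\Gamma$.
\end{enumerate}

\subsection{The inverse limit}

Fix a metric on $M$. We construct maps $f_n:M_{n+1}\to M_n$ between copies of $M$. Call a subset of $M_n$ \textit{$n$-small} if its image in $M_i$ has diameter less than $2^{-n}$ for every $i<n$. We maintain the following condition, which is trivial for $n=1$.
\begin{enumerate}
\item[$(\dagger_n)$] Every point of $E\subset M_n$ is joined to $\Gamma$ by an $n$-small path which lies in $E$ except for its endpoint.
\end{enumerate}

Assume $(\dagger_n)$. Choose a finite set $Z\subset E$ such that each point of $E$ is joined to $Z$ by a segment whose images in $M_1,\dots,M_n$ have diameter less than $2^{-n-1}$. By $(\dagger_n)$ and general position, there are disjoint $n$-small arcs as above running from distinct points of $\Gamma$ to the points of $Z$. Choose disjoint $n$-small neighborhoods $T$ of these arcs, and let $f_n$ be the composition of the corresponding finger maps.

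Let $y\in E\subset M_{n+1}$. Perturb a short segment from $f_n(y)$ to $Z$ so that it meets the arcs only at its endpoint. By (F3), it lifts to an $(n+1)$-small path from $y$ to $\Gamma$. This proves $(\dagger_{n+1})$.

We define $X_p=\varprojlim(M_n,f_n)$. It is a compactum of dimension at most $4$.

\begin{lemma}\label{extension}
Let $h:S^j\to X_p$ be a map whose projection to $M_n$ extends to a map $g:D^{j+1}\to M_n$. Then $h$ extends to a map $D^{j+1}\to X_p$ whose projection to $M_i$ is within $2^{2-n}$ of the projection of $g$, for every $i<n$.
\end{lemma}
\begin{proof}
Let $h_{n+1}$ be the projection of $h$ to $M_{n+1}$. Rescale $g$ to a slightly smaller concentric ball and regard it as a map into $M_{n+1}=M$. Its boundary values are $f_n\circ h_{n+1}$. On the remaining collar, use the homotopy (F1) to join these values to $h_{n+1}$.

This gives an extension $g':D^{j+1}\to M_{n+1}$ of $h_{n+1}$. The homotopy and $f_n$ move points only within the $n$-small sets $T$. So if the collar is thin enough, the projections of $g$ and $g'$ to $M_i$ differ by less than $2^{1-n}$ for all $i<n$.

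Repeating this step produces extensions into every later $M_l$. Their projections to each fixed $M_i$ converge uniformly, and the limits define the required extension of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Each $M_n$ is locally contractible. By Lemma \ref{extension}, small spheres of any dimension in $X_p$ bound small balls. A finite-dimensional compactum with this property is an ANR \cite[Chapter V]{Bor}.

Next, we check local simple connectivity. Smale's theorem \cite{Sm} implies that a proper surjection between open subsets of polyhedra, whose fibers are simply connected polyhedra, induces a bijection on $\pi_0$ and isomorphisms on $\pi_1$. Let $C\subseteq M_n$ be an open cone neighborhood of a point. A map $h:S^j\to X_p$, with $j\leq1$, whose image lies over $C$ projects into a smaller open cone $C'$ with $\overline{C'}\subseteq C$. By (F2) and Smale's theorem, the preimage of $C'$ in every $M_l$, $l\geq n$, is simply connected.

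Applying Lemma \ref{extension} with $l$ large shows that $h$ is null-homotopic in the preimage of $C$ in $X_p$. So this preimage is simply connected, and such preimages form a basis for $X_p$.

By (F1), each $f_n$ is a homotopy equivalence. Hence $\check{H}^4(X_p)\cong\bbz/p$ and $\dim X_p=4$.

Finally, let $U\subseteq X_p$ be open and $u\in H^4_c(U)$. By continuity of \v{C}ech cohomology, there are open sets $U',U''\subseteq M_n$ such that $\overline{U'}\subseteq U''$, the preimage of $U''$ lies in $U$, and $u$ comes from $H^4_c(U')$. Let $U'_l$ and $U''_l$ be their preimages in $M_l$. Since $\dim(M_l\sm E)=3$, the group $H^4_c(U'_l)$ is generated by the classes of small open balls in $E$.

For large $l$, condition $(\dagger_l)$ joins each such ball to a point of $\Gamma$ by a path in $U''_l$. In $H^4_c(U''_l)$, the class of the ball therefore equals, up to sign, the class of a ball in a cone neighborhood of that point. This class is annihilated by $p$, so $pu=0$. By (D3), we have $\dim_{\bbq}X_p\leq3$, and $X_p$ is not full-valued.
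\end{proof}

\begin{remark}
If $p\neq q$ are primes, the K\"unneth formula gives
\[H^8_c(U\times V)\cong H^4_c(U)\otimes H^4_c(V)=0\]
for all open sets $U\subseteq X_p$ and $V\subseteq X_q$. Hence $\dim(X_p\times X_q)\leq7$ by \cite[Proposition 3.1]{Dr01}.

The construction needs arbitrarily many disjoint fingers, and these are available because $\Gamma$ is a circle. For the three-dimensional analogue of $M$, we have $s=1$ and $\Gamma$ consists of two points. Theorem \ref{count} shows that no other ANR of that homotopy type has more than two such points.
\end{remark}

\end{document}
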